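\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RZ}{\mathbb R \mathcal Z}

\title[Smoothing polyhedral products with one chart]{Smoothing polyhedral products of disks and spheres with one chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of the theorem of Choi and Jang that a polyhedral product $M$ of $m$ pairs $(D^{d_i}, S^{d_i-1})$ has a stably parallelizable smooth structure whenever it is a topological manifold.
    An explicit map, defined one factor at a time, embeds $M \times \R^m$ as an open subset of one of its own charts.
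    The product structure theorem then gives the smooth structure and the stable trivialization together.
\end{abstract}

\maketitle

\section{Introduction}

A polyhedral product is a subspace of a Cartesian product that is selected by a simplicial complex.
Given pairs of spaces $(X_1, A_1), \dots, (X_m, A_m)$ and a simplicial complex $K$ on $[m] = \{1, \dots, m\}$, the \emph{polyhedral product} is
\begin{equation}\label{eq:def}
    (\underline{X}, \underline{A})^K = \Bigl\{ x \in \prod_{i=1}^m X_i \Bigm| \{ i \mid x_i \notin A_i \} \in K \Bigr\}.
\end{equation}
For the pairs $(D^{d_i}, S^{d_i-1})$ with $d_i \geq 1$, we denote this space by $(\underline{D}, \underline{S})^K$.
Taking all $d_i = 2$ gives the moment-angle complex $\cZ_K$, and taking all $d_i = 1$ gives its real version $\RZ_K$.
See~\cite{BBCG2010, Buchstaber-Panov2015} for the general theory.

Cai~\cite{Cai2017} characterized the complexes $K$ for which $(\underline{D}, \underline{S})^K$ is a topological manifold.
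They include all triangulated spheres.
Smooth structures were first found under geometric assumptions on $K$.
For polytopal $K$, the spaces $\cZ_K$ and $\RZ_K$ are regular intersections of quadrics, so they are smooth and \emph{stably parallelizable}, that is, their tangent bundles are stably trivial (see~\cite{Davis-Januszkiewicz1991, Gitler-Lopez2013}).
For $K$ coming from a complete simplicial fan, Panov and Ustinovsky~\cite{Panov-Ustinovsky2012} smoothed $\cZ_K$ by presenting it as a quotient of an open subset of $\C^m$, and they raised the question for other triangulated spheres.
Choi and Jang~\cite{Choi-Jang2026} recently settled the general case.

The purpose of this paper is to give a simpler proof of their main theorem, which is the last assertion below.

\begin{maintheorem}\label{thm:main}
    Let $M = (\underline{D}, \underline{S})^K$, where $K$ is any simplicial complex on $[m]$ and $d_1, \dots, d_m \geq 1$.
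    Suppose that $M$ is a topological manifold of dimension $n$.
    Then $M$ has a smooth structure for which $M \times \R^m$ is diffeomorphic to an open subset of~$\R^{n+m}$.
    In particular, $M$ has a stably parallelizable smooth structure.
\end{maintheorem}

The proof in~\cite{Choi-Jang2026} is homotopy-theoretic.
After a reduction to $\RZ_K$, it trivializes the stable tangent microbundle by means of the Borel construction, the suspension splitting of~\cite{BBCG2010} and the loop space structure of $B\mathrm{Top}$.
It then applies the Kirby--Siebenmann classification of smoothings if $n \geq 5$.
If $n \leq 4$, it smooths a PL structure and trivializes the stable tangent bundle by obstruction theory, using the topological invariance of rational Pontryagin classes.

Our proof rests on one observation: the space $D^d \times \R$ embeds openly in an arbitrarily small neighborhood of one of its boundary points, by a map that preserves both boundary and interior.
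By~\eqref{eq:def}, a product of such maps carries $M \times \R^m$ onto a small open subset of itself, and we can place this subset in a single chart.
No group actions, microbundles, classifying spaces or characteristic classes appear, and Cai's characterization is not needed.
We use two classical results on general manifolds.
One is the product structure theorem, on which the smoothing theorems quoted in~\cite{Choi-Jang2026} are built.
The other is that triangulated manifolds of dimension at most four are PL manifolds.
As in~\cite{Choi-Jang2026}, this step requires the Poincar\'e conjecture when $n = 4$.

The observation above is a half-space version of the identification $S^{d} \times \R \cong \R^{d+1} \setminus \{0\}$, which is the familiar reason why products of spheres are stably parallelizable.
Smoothing $M \times \R^m$ first and then removing the Euclidean factor is a standard method~\cite{Hirsch-Mazur1974, Kirby-Siebenmann1977, Milnor1964}.
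Our contribution is the embedding in Proposition~\ref{prop:open}.
The paper~\cite{Choi-Jang2026} also contains a separate theorem on equivariant smooth structures, which we do not treat.

In what follows, manifolds have empty boundary unless a boundary is mentioned.
Every simplicial complex contains the empty face, and ghost vertices are allowed.

\section{An open embedding in one chart}

We use polyhedra and PL maps in the sense of~\cite{Rourke-Sanderson1972}.
In particular, an open subset of a polyhedron is a polyhedron, and an open interval is PL homeomorphic to $\R$.
An \emph{open embedding} is a homeomorphism onto an open subset.

We take $D^d = [-1,1]^d$, the unit ball of the maximum norm $\|\cdot\|$, and we let $S^{d-1}$ be its boundary.
This choice does not affect the homeomorphism type of $(\underline{D}, \underline{S})^K$.
It makes this space a union of faces of a cube, and thus a compact polyhedron.

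\begin{lemma}\label{lem:shrink}
    Let $(X, A) = (D^d \times \R, S^{d-1} \times \R)$, and let $V$ be a neighborhood in $X$ of the point $a = (1, 0, \dots, 0) \in A$.
    Then there is an open PL embedding $e \colon X \to X$ with $e(X) \subseteq V$ and $e^{-1}(A) = A$.
\end{lemma}
\begin{proof}
    We first bend $X$ into the half-shell
    $$
        E = \{ (y, s) \in \R^d \times [0, \infty) \mid 1 < \|y\| + s < 2 \}.
    $$
    The map $(x, t) \mapsto (tx, t)$ is a homeomorphism from the prism $D^d \times [1,2]$ onto the truncated pyramid $\{ (y,t) \mid \|y\| \leq t, \ 1 \leq t \leq 2 \}$, and it matches the faces of these two convex polytopes.
    Replace it by the induced simplicial isomorphism of their barycentric subdivisions, which is PL and matches the faces in the same way.
    Delete the facets $t = 1$ and $t = 2$, identify $(1,2)$ with $\R$ piecewise linearly, and compose with the PL homeomorphism $(y, t) \mapsto (y, t - \|y\|)$ of $\R^{d+1}$.
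    The result is a PL homeomorphism $X \to E$ under which $A$ corresponds to the subset $s = 0$.

    Next we shrink $E$ toward $a$.
    For $0 < \varepsilon < 1/2$, the affine isomorphism
    $$
        (y, s) \longmapsto (1 - \varepsilon s, \varepsilon y)
    $$
    maps $E$ onto an open subset of $(0, 1] \times (-1, 1)^d$, which is itself open in $X$.
    The image of $(y,s) \in E$ lies in $A$ exactly when $s = 0$.
    Since $E$ is bounded, its image lies in $V$ for small $\varepsilon$.
    The composite $X \to E \to X$ is the required map.
\end{proof}

\begin{proposition}\label{prop:open}
    If $M = (\underline{D}, \underline{S})^K$ is a topological manifold of dimension $n$, then there is an open embedding
    $$
        f \colon M \times \R^m \longrightarrow \R^{n+m}.
    $$
    If the polyhedron $M$ is a PL manifold, then $f$ can be chosen to be PL.
\end{proposition}
\begin{proof}
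    Put $(X_i, A_i) = (D^{d_i} \times \R, S^{d_i - 1} \times \R)$.
    A permutation of the coordinates identifies $M \times \R^m$ with $W = (\underline{X}, \underline{A})^K$.
    Let $a_i = (1, 0, \dots, 0) \in A_i$.
    The point $(a_1, \dots, a_m)$ lies in $W$ because $\varnothing \in K$.
    Choose a chart of $W$ at this point, that is, an open neighborhood $U$ with an open embedding $\varphi \colon U \to \R^{n+m}$.
    Choose neighborhoods $V_i$ of $a_i$ in $X_i$ such that $W \cap \prod_i V_i \subseteq U$.

    Lemma~\ref{lem:shrink} provides open PL embeddings $e_i \colon X_i \to X_i$ with $e_i(X_i) \subseteq V_i$ and $e_i^{-1}(A_i) = A_i$.
    Their product $e = e_1 \times \dots \times e_m$ is an open PL embedding of $\prod_i X_i$ in itself, and it does not change the set $\{ i \mid x_i \notin A_i \}$.
    By~\eqref{eq:def}, we have $e(x) \in W$ if and only if $x \in W$.
    Hence
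    $$
        e(W) = W \cap \prod_{i=1}^m e_i(X_i).
    $$
    This set is open in $W$ and is contained in $U$.
    Therefore, $f = \varphi \circ e|_W$ is an open embedding.
    If $M$ is a PL manifold, then so is $W$, and a PL chart $\varphi$ makes $f$ a PL map.
\end{proof}

\section{Smooth structures}

We recall the two classical results that we need.
A smooth structure on a PL manifold is \emph{compatible} if the manifold has a PL triangulation whose closed simplices are smoothly embedded.

\begin{theorem}[Product structure theorem]\label{thm:product}
    Let $M$ be a closed topological manifold, and let $\Theta$ be a smooth structure on $M \times \R^m$.
    Assume one of the following:
    \begin{enumerate}
        \item $\dim M \geq 5$;
        \item $M$ is a PL manifold of any dimension, and $\Theta$ is compatible with the product PL structure.
    \end{enumerate}
    Then $M$ has a smooth structure $\alpha$ such that $M_\alpha \times \R^m$ is diffeomorphic to $(M \times \R^m)_\Theta$.
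\end{theorem}

Case~(1) is due to Kirby and Siebenmann~\cite[Essay~I, Theorems~5.1 and~4.1]{Kirby-Siebenmann1977}.
The first of these theorems makes $\Theta$ concordant to a product structure, and the second turns the concordance into an isotopy.
Case~(2) is the Cairns--Hirsch theorem; see~\cite[Section~2]{Hirsch1963} and~\cite[Part~I]{Hirsch-Mazur1974}.

The next lemma is well known.
We include the usual argument, which is also used in~\cite[Section~3]{Choi-Jang2026}.

\begin{lemma}\label{lem:low}
    A compact polyhedron that is a topological manifold of dimension $n \leq 4$ is a PL manifold.
\end{lemma}
\begin{proof}
    Fix a triangulation.
    Local homology shows that the link of each $k$-simplex has the homology of $S^{n-k-1}$.
    By induction on the dimension and the classification of curves and surfaces, all links of dimension at most $2$ are PL spheres.
    It remains to consider the link $L$ of a vertex $v$ when $n = 4$.
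    The vertex links of $L$ are PL $2$-spheres, so $L$ is a closed PL $3$-manifold.
    The open star of $v$ is a contractible $4$-manifold, so it stays simply connected when $v$ is removed.
    The punctured open star is homeomorphic to $L \times \R$, and thus $L$ is simply connected.
    The Poincar\'e conjecture, proved by Perelman (see~\cite{Morgan-Tian2007}), and the uniqueness of PL structures on $3$-manifolds~\cite{Moise1952} show that $L$ is a PL sphere.
\end{proof}

The main theorem now follows.

\begin{theorem}[Theorem~\ref{thm:main}]
    If $M = (\underline{D}, \underline{S})^K$ is a topological manifold of dimension $n$, then it has a smooth structure for which $M \times \R^m$ is diffeomorphic to an open subset of $\R^{n+m}$.
    This structure is stably parallelizable.
\end{theorem}
\begin{proof}
    Take an open embedding $f \colon M \times \R^m \to \R^{n+m}$ from Proposition~\ref{prop:open}.
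    If $n \leq 4$, then $M$ is a PL manifold by Lemma~\ref{lem:low}, and we take $f$ to be PL.
    Let $\Theta$ be the smooth structure on $M \times \R^m$ defined by the single chart $f$.
    When $f$ is PL, this structure is compatible, since $f$ is affine and injective on each simplex of some PL triangulation.

    Thus Theorem~\ref{thm:product} applies for every $n$.
    It gives a smooth structure $\alpha$ on $M$ such that $M_\alpha \times \R^m$ is diffeomorphic to the open subset $f(M \times \R^m)$ of $\R^{n+m}$.
    The tangent bundle of $M_\alpha \times \R^m$ is therefore trivial.
    So is its restriction to $M_\alpha \times \{0\}$, which is the sum of $TM_\alpha$ and a trivial bundle of rank $m$.
\end{proof}

\begin{remark}
    The method applies to other factors than disks.
    Let $Y_1, \dots, Y_m$ be compact stably parallelizable smooth manifolds with nonempty boundary.
    For large $k$, each $Y_i$ has a neat embedding of codimension $k$ in a half-space, with trivial normal bundle.
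    A tubular neighborhood identifies $Y_i \times \R^k$ with a bounded open subset of the half-space that meets the boundary hyperplane exactly in $\partial Y_i \times \R^k$.
    Scaling this subset into a boundary chart of $Y_i \times \R^k$ gives the topological version of Lemma~\ref{lem:shrink}.
    The proof of Proposition~\ref{prop:open} then applies with $\R^{km}$ in place of $\R^m$.
    By Theorem~\ref{thm:product}, the space $(\underline{Y}, \underline{\partial Y})^K$ has a stably parallelizable smooth structure whenever it is a topological manifold of dimension at least five.
\end{remark}

\end{document}
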